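# Bruggeman's correspondence from the two elliptic generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruggeman proved that the hyperfunction vectors of the principal series fixed by the modular group correspond bijectively to normalized holomorphic solutions of Lewis's three-term equation. We give a shorter proof, based on the generators of orders 2 and 3. Invariance at the cusp follows from a threefold symmetry, and the three-term equation becomes the equality of two geometric sums. The same proof works for all cofinite Hecke triangle groups.

## 1. The theorem

Fix $\nu\in\mathbb C$ and put $k=1+\nu$. Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, $X=\mathbb R\cup\{\infty\}$ and $\mathbb C'=\mathbb C\smallsetminus(-\infty,0]$. Powers and logarithms are principal.

For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{PSL}_2(\mathbb R)$ and a hyperfunction $\alpha$ on an open set $I\subset X$, define a hyperfunction on $\gamma^{-1}I$ by

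$$
(\alpha|\gamma)(x)=\left(\frac{1+x^2}{(ax+b)^2+(cx+d)^2}\right)^{k/2}\alpha(\gamma x).
$$

This is the principal series action $\pi_\nu(\gamma^{-1})$ of [B1], written on the right. Let $A(\nu)$ be the space of $\Gamma$-invariant hyperfunctions on $X$. No growth condition is imposed.

Let $\Psi(\nu)$ be the space of holomorphic functions $\psi$ on $\mathbb C'$ satisfying

$$
\psi(z)=\psi(z+1)+(z+1)^{-k}\,\psi\!\left(\frac z{z+1}\right) \tag{1}
$$

and

$$
L_++L_-=0,\qquad L_\pm=\lim_{\operatorname{Im}z\to\pm\infty}\bigl(\psi(z)+z^{-k}\psi(-1/z)\bigr). \tag{2}
$$

The existence of both limits, uniformly in $\operatorname{Re}z$, is part of (2).

**Theorem 1** (Bruggeman [B1, Theorem 5.11]). *For every $\nu\in\mathbb C\smallsetminus(1+2\mathbb Z)$ there is a linear bijection $A(\nu)\to\Psi(\nu)$.*

The bijection is explicit. The hyperfunction corresponding to $\psi$ is given on $\mathbb R$ by $(1+x^2)^{k/2}\bigl(f(x+i0)-f(x-i0)\bigr)$, where

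$$
f(z)=\frac{\psi(z)+z^{-k}\psi(-1/z)}{1+e^{\mp\pi i\nu}}\qquad(\pm\operatorname{Im}z>0).
$$

## 2. Earlier proofs and what is new

Theorem 1 is proved in [B1, §5] and in the journal version [B2, §2]. Its algebraic part is due to Lewis and is written out by Lewis and Zagier [LZ, Ch. I, §2, Proposition 2]. Deitmar and Hilgert [DH, §2] give a detailed vector-valued version of the same proof, which Deitmar [D, §3] carries over to higher-order forms. These are the simplest treatments I know.

They use the generators $Tz=z+1$ and $Sz=-1/z$. They represent $\alpha$ on $\mathbb R$ by a periodic function $f$, put $\psi(z)=f(z)-z^{-k}f(-1/z)$, and then carry out three separate calculations with complex powers.

1. To show that periodicity of $f$ implies (1), they substitute into (1) and cancel terms.
2. For the converse, they combine the instances of (1) at $z$ and at $-1/(z+1)$.
3. To show that the hyperfunction built from $f$ is $T$-invariant at $\infty$, they compute a defining function of $\alpha|T^{-1}-\alpha$ there. They then rearrange it until a value of $\psi$ near $1$ appears. This is the main calculation in [B1, Proposition 5.15].

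The proof below needs none of these calculations. It uses the element

$$
U=TS,\qquad Uz=1-1/z,
$$

of order 3, in two ways.

* **Calculation 3 is replaced by a symmetry.** We glue three charts that $U$ permutes. Two of them already cover $X$, and $S$ swaps those two. The result is therefore invariant by construction.
* **Calculations 1 and 2 are replaced by one equivalence.** For the weight-$k$ operators $\mathbf S$ and $\mathbf U$, periodicity says $(1-\mathbf S)f=(1-\mathbf U)f$, while (1) says $(1-\mathbf S)^{-1}\psi=(1-\mathbf U)^{-1}\psi$.

These two arguments are what is new. I keep Lewis's transform $f\mapsto\psi$, and Bruggeman's ideas of using a periodic defining function and of gluing. The sums $1+S$ and $1+U+U^2$, and their relation to the three-term equation, are familiar from period polynomials (see [Z] and [LZ, Ch. IV, §2]). In that setting $S^2=U^3=1$, and the inverses above do not exist. The inversion of $1-\mathbf S$ by means of the scalar $\mathbf S^2$ is explained in [B1, §10].

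The results of [B1] on geodesic decompositions are separate from Theorem 1. They are neither used nor reproved here.

## 3. Proof of Theorem 1

We use only the defining properties of hyperfunctions [S, §§1.1–1.3]. They form a sheaf, they can be multiplied by analytic functions, and they transform under analytic changes of variable. On an open subset $I$ of a line or circle they are the classes in $\mathcal O(W\smallsetminus I)/\mathcal O(W)$, where $W$ is any complex neighbourhood in which $I$ is closed.

Write $\mathcal O=\mathcal O(\mathbb C\smallsetminus\mathbb R)$ and define operators on $\mathcal O$ by

$$
(\mathbf Th)(z)=h(z+1),\qquad (\mathbf Sh)(z)=z^{-k}h(Sz),\qquad (\mathbf Uh)(z)=z^{-k}h(Uz).
$$

Thus $\mathbf U=\mathbf S\mathbf T$.

Put $w(x)=(1+x^2)^{k/2}$. For $h\in\mathcal O$, let $[h]$ be $w$ times the hyperfunction on $\mathbb R$ defined by $h$. When $x$ and $\gamma x$ are finite, the factor in the definition of $\alpha|\gamma$ equals $|cx+d|^{-k}w(x)/w(\gamma x)$. Hence

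$$
[h]|T=[\mathbf Th]\ \text{ on }\mathbb R,\qquad [h]|S=[\mathbf Sh]\ \text{ on }(0,\infty). \tag{3}
$$

**Lemma 1** (three charts). *Restriction to $\mathbb R$ is a bijection from $A(\nu)$ onto the space of hyperfunctions $\beta$ on $\mathbb R$ such that*

$$
\beta|T=\beta\ \text{ on }\mathbb R,\qquad \beta|S=\beta\ \text{ on }(0,\infty).
$$

*Proof.* The conditions are necessary, and restriction is injective because $X=\mathbb R\cup S\mathbb R$.

Let $\beta$ satisfy the conditions. Applying $S$ shows that $\beta|S=\beta$ also on $(-\infty,0)$. Consider

$$
\beta,\qquad \beta|U=\beta|S,\qquad \beta|U^2,
$$

which are defined on the complements of $\infty$, $0$ and $1$ respectively. The first two agree on their common domain. Since $U$ permutes the three cyclically, every pair agrees on its common domain. So they glue to a $U$-invariant hyperfunction $\alpha$ on $X$.

The first two already determine $\alpha$, and $S$ swaps them. So $\alpha$ is also $S$-invariant. Finally, $S$ and $U$ generate $\Gamma$. ∎

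From now on $\nu\notin1+2\mathbb Z$. Let $\lambda$ be the locally constant function equal to $e^{\mp\pi ik}=-e^{\mp\pi i\nu}$ for $\pm\operatorname{Im}z>0$. It is nowhere equal to $1$, and it commutes with $\mathbf S$ and $\mathbf U$.

**Lemma 2** (two geometric sums). *The operators $1-\mathbf S$ and $1-\mathbf U$ are invertible on $\mathcal O$, with*

$$
(1-\mathbf S)^{-1}=\frac{1+\mathbf S}{1-\lambda},\qquad (1-\mathbf U)^{-1}=\frac{1+\mathbf U+\mathbf U^2}{1-\lambda}. \tag{4}
$$

*For $f\in\mathcal O$, the function $\psi=(1-\mathbf S)f$ satisfies (1) on $\mathbb C\smallsetminus\mathbb R$ if and only if $\mathbf Tf=f$.*

*Proof.* Let $\pm\operatorname{Im}z>0$. Each of the two cycles

$$
\Bigl(z,\ -\frac1z\Bigr),\qquad \Bigl(z,\ \frac{z-1}z,\ \frac1{1-z}\Bigr)
$$

of $S$ and $U$ lies in one half-plane and has product $-1$. The sum of its arguments is therefore an odd multiple of $\pi$ in $\pm(0,3\pi)$, so it equals $\pm\pi$. Thus $\mathbf S^2=\mathbf U^3=\lambda$, which gives (4).

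Equation (1) reads $\psi=\mathbf T(1+\mathbf U)\psi$. Applying the invertible operator $\mathbf S$, and then using (4), we get

$$
\begin{aligned}
(1)&\iff \mathbf S\psi=(\mathbf U+\mathbf U^2)\psi\\
&\iff (1-\mathbf S)^{-1}\psi=(1-\mathbf U)^{-1}\psi\\
&\iff (1-\mathbf U)f=(1-\mathbf S)f .
\end{aligned}
$$

The last equation says $\mathbf S\mathbf Tf=\mathbf Sf$, that is, $\mathbf Tf=f$. ∎

**Proof of Theorem 1.** Let $P$ be the space of 1-periodic $f\in\mathcal O$ with finite limits $f(\pm i\infty)$. The map $f\mapsto[f]$ sends $P$ onto the $T$-invariant hyperfunctions on $\mathbb R$, and its kernel consists of the constants.

This is the usual Laurent splitting, which we recall. The coordinate $q=e^{2\pi iz}$ identifies $P$ with the holomorphic functions on the Riemann sphere minus the unit circle. If $\beta|T=\beta$, then $\beta/w$ is 1-periodic and descends to that circle. Take a defining function for it, equal to $\sum a_mq^m$ just inside the circle and to $\sum b_mq^m$ just outside. The function $\sum_{m<0}a_mq^m+\sum_{m>0}b_mq^m$ is holomorphic across the circle, and subtracting it leaves an element of $P$. The statement about the kernel is Liouville's theorem.

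If $\psi=(1-\mathbf S)f$, then $\psi+\mathbf S\psi=(1-\lambda)f$. So by Lemma 2, $\psi$ satisfies (1) and (2) on $\mathbb C\smallsetminus\mathbb R$ exactly when $f\in P$ and

$$
\ell(f):=(1+e^{-\pi i\nu})f(i\infty)+(1+e^{\pi i\nu})f(-i\infty)=0.
$$

Since $\ell(1)=4\cos^2(\pi\nu/2)\ne0$, the space $\ker\ell$ is a complement to the constants in $P$. Therefore $[f]\leftrightarrow(1-\mathbf S)f$, for $f\in\ker\ell$, is a linear bijection

$$
\{\beta\text{ on }\mathbb R:\ \beta|T=\beta\}\ \longleftrightarrow\ \{\psi\in\mathcal O:\ \psi\text{ satisfies (1) and (2)}\}.
$$

By (3), corresponding elements satisfy

$$
\beta-\beta|S=[\psi]\quad\text{on }(0,\infty).
$$

By Lemma 1, the left side vanishes exactly when $\beta$ extends to an element of $A(\nu)$, and the extension is unique. The right side vanishes exactly when $\psi$ extends holomorphically across $(0,\infty)$. In that case (1) holds on all of $\mathbb C'$ by continuity, so this is the condition $\psi\in\Psi(\nu)$. ∎

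## 4. Two complements

### The normalization

The proof uses only that $\ell(1)\neq0$. Theorem 1 therefore remains true if (2) is replaced by any condition

$$
aL_++bL_-=0\qquad\text{with}\qquad ae^{-\pi i\nu/2}+be^{\pi i\nu/2}\ne0 .
$$

This also resolves a small discrepancy in [B1]. There $f$ is normalized by $f(i\infty)+f(-i\infty)=0$, and this is said to be equivalent to (2). For such $f$, however,

$$
L_++L_-=-2i\sin(\pi\nu)\,f(i\infty).
$$

That normalization of $f$ corresponds instead to $(a,b)=(e^{\pi i\nu/2},e^{-\pi i\nu/2})$, which is the condition used in [D, §3]. Our proof covers both the statement printed in [B1] and this weighted version.

### Hecke triangle groups

The argument works for $U$ of any finite order $n\ge3$. Put

$$
t=2\cos\frac\pi n,\qquad s_j=\frac{\sin(j\pi/n)}{\sin(\pi/n)},
$$

and let $\Gamma_n$ be the group generated by $S$ and $Tz=z+t$. The analogue of (1), used by Möller and Pohl [MP] to characterize Maass cusp forms for $\Gamma_n$, is

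$$
\psi(z)=\sum_{j=0}^{n-2}(s_jz+s_{j+1})^{-k}\,\psi\!\left(\frac{s_{j+1}z+s_{j+2}}{s_jz+s_{j+1}}\right). \tag{5}
$$

**Theorem 2.** *For $\nu\notin1+2\mathbb Z$, the $\Gamma_n$-invariant hyperfunctions on $X$ are in linear bijection with the holomorphic functions on $\mathbb C'$ that satisfy (5) and (2).*

*Proof.* Define $U=TS$, $\mathbf T$ and $\mathbf U=\mathbf S\mathbf T$ using the new translation. Then $Uz=t-1/z$ is elliptic of order $n$.

For Lemma 1, use the $n$ hyperfunctions $\beta|U^j$, with $j\in\mathbb Z/n\mathbb Z$. They are defined on the complements of $n$ distinct points, and consecutive ones agree on their common domain. At any point of $X$ at most one of them is undefined. The others form a chain of consecutive terms, so they all agree near that point. They therefore glue, and invariance under $U$ and $S$ follows as before.

For Lemma 2, the recurrence $s_{j+1}=ts_j-s_{j-1}$ gives, by induction on $j$,

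$$
U^jz=\frac{s_{j+1}z-s_j}{s_jz-s_{j-1}},\qquad \prod_{m=0}^{j-1}U^mz=s_jz-s_{j-1}.
$$

So on each half-plane, $\sum_{m=0}^{j-1}\log U^mz$ is a continuous logarithm of $s_jz-s_{j-1}$. At the fixed point $e^{\pm\pi i/n}$ of $U$ it equals $\pm j\pi i/n$. Hence it is the principal logarithm for $0\le j<n$, and it is the constant $\pm\pi i$ for $j=n$. It follows that $\mathbf U^n=\lambda$ and that (5) reads

$$
\psi=\mathbf T(1+\mathbf U+\dots+\mathbf U^{n-2})\psi .
$$

The equivalences in Lemma 2 now hold with $(1-\mathbf U)^{-1}=(1+\mathbf U+\dots+\mathbf U^{n-1})/(1-\lambda)$.

The rest of the proof is unchanged, with period $t$ and $q=e^{2\pi iz/t}$. ∎
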